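\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lra}{\longrightarrow}

\title{Periods which are not sums of multiple $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Deligne, for $p=2,3$ every period of a mixed Tate motive
over $\Z[1/p]$ decomposes into multiple $L$-values of level $p$.
We prove that the motivic form of this statement fails for every prime
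$p\geq5$, already in weight $5$.
We also prove that Goncharov's obstruction in weight $2$ over
$\Z[\mu_p,1/p]$ survives at all levels $p^k$.
The proofs rely on a discrete Laplace equation on $\F_p$ and on
a lifting property of the three-term relation.
\end{abstract}

\maketitle

\section{Introduction}
The multiple $L$-values of level $N$ are the convergent series
\begin{equation}\label{eq:MLV}
\sum_{0<m_1<\cdots<m_n}
\frac{\xi_1^{m_1}\cdots\xi_n^{m_n}}{m_1^{k_1}\cdots m_n^{k_n}}
\qquad(\xi_1,\ldots,\xi_n\in\mu_N);
\end{equation}
see Arakawa-Kaneko \cite{AK04}.
Yamamoto's sum formula \cite{Y11}, applied to a function of period $N$,
expresses a Dirichlet $L$-value through such series of a prescribed depth.
All these numbers are periods of mixed Tate motives over
$R_N=\Z[\mu_N,1/N]$, and one would like to know how far decomposition
formulas can reach:
Which periods are sums of multiple $L$-values,
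if the level is to involve only the primes at which the period is ramified?

For motivic periods, the following is known.
Every period over $R_N$ is obtained at level $N$ when $N=1$
(Brown \cite{B12}), when $N=2,3,4,8$ (Deligne \cite{D10}),
and when $N$ is any power of $2$ or of $3$ (Hirose \cite{H24}).
If arbitrary algebraic arguments are allowed, multiple polylogarithms
suffice over every number field (Kupers-Rudenko-Sierra \cite{KRS26}).
On the other hand, Goncharov \cite{G01} found that, for a prime $p\geq5$,
some periods of weight $2$ over $R_p$ are not obtained at level $p$.

Goncharov's result leaves two hopes.
His missing periods are not defined over $\Q$, so level $p$ might still
suffice for $\Z[1/p]$, as it does for $\Z[1/2]$ and $\Z[1/3]$.
Also, the missing periods might appear at a higher level $p^k$.
We show that both hopes are false for every $p\geq 5$.

Let us fix the notation.
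For $R=R_N$ or $\Z[1/p]$, let $\fg(R)$ be the graded Lie algebra of
the category of mixed Tate motives over $R$ \cite{DG05}.
It is free, and its generators of weight $n$ are dual to
$K_{2n-1}(R)\otimes\Q$.
The graded dual $\cA(R)$ of its enveloping algebra is the Hopf algebra of
motivic periods modulo $2\pi i$.
An inclusion $R\subset R'$ induces a surjection $\fg(R')\to\fg(R)$ and
an inclusion $\cA(R)\subset\cA(R')$.
We denote by $\cZ_N\subset\cA(R_N)$ the $\Q$-span of the motivic versions
of \eqref{eq:MLV}, of all weights and depths.

The Lie algebra $\fg(\Z[1/p])$ is free on elements
$\sigma_1,\sigma_3,\sigma_5,\ldots$ dual to $\log p,\zeta(3),\zeta(5),\ldots$.
The words in these generators have a dual basis of $\cA(\Z[1/p])$,
written as words in $f_1,f_3,f_5,\ldots$.
For example, $f_3f_1f_1$ is a period of weight $5$ with symbol
$\zeta(3)\otimes\log p\otimes\log p$.
Up to a multiple of $\zeta(5)$, it does not depend on the choice of
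generators.

\begin{thm}\label{thm:Main1}
Let $p\geq5$ be a prime. Then none of the periods
\[f_3f_1f_1,\quad f_1f_3f_1,\quad f_1f_1f_3\ \in\cA(\Z[1/p])\]
belongs to $\cZ_p$.
Moreover, the weight $w$ part of $\cZ_p\cap\cA(\Z[1/p])$ has dimension at
most the coefficient of $t^w$ in
\begin{equation}\label{eq:Hilbert}
\frac{1-t^2}{1-t-t^2+t^5-t^7}.
\end{equation}
\end{thm}

These coefficients are $O(1.55^w)$, while the dimension of $\cA(\Z[1/p])$
in weight $w\geq1$ is the $w$-th Fibonacci number.
Thus level $p$ yields only an exponentially small part of the periods over
$\Z[1/p]$.

The second result concerns the tower of levels $p^k$.

\begin{thm}\label{thm:Main2}
Let $p\geq5$ be a prime and $N>1$ a power of $p$.
If an element of weight $2$ in $\cA(R_N)$ belongs to $\cZ_{p^jN}$ for some
$j\geq0$, then it belongs to $\cZ_N$.
\end{thm}

\begin{cor}\label{cor:Main2}
Let $p\geq5$. In weight $2$, the codimension of $\bigcup_k\cZ_{p^k}$ in
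$\bigcup_k\cA(R_{p^k})$ is positive, and it is infinite if $p\geq7$.
If $\varepsilon\in\Z[\mu_p]^\times$ has infinite order, no element of
$\cA(R_p)$ of weight $2$ with reduced coproduct
$\log p\otimes\log\varepsilon$ lies in any $\cZ_{p^k}$.
\end{cor}

Together with \cite{D10} and \cite{H24}, this settles both questions for
all primes: each of the statements
\[\cA(\Z[1/p])\subset\cZ_p,\qquad
\bigcup_k\cA(R_{p^k})=\bigcup_k\cZ_{p^k}\]
holds if and only if $p=2$ or $3$.

The results have the following limits.
They are statements about motivic periods; the same statements about
complex numbers follow if one assumes Grothendieck's period conjecture.
We do not determine $\cZ_p$ or all the relations in it.
Nor have we been able to decide whether the periods in
Theorem \ref{thm:Main1} appear at some level $p^k$ with $k\geq2$.

\bigbreak

Both theorems come from relations in a Lie algebra.
Let $\fk_N\subset\fg(R_N)$ be the kernel of the action on the motivic
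torsor of paths from $0$ to $1$ on $\mathbb{G}_m\setminus\mu_N$.
The motivic multiple $L$-values span the coordinate ring of the image of
the corresponding pro-unipotent group \cite[\S5]{DG05}. In other words,
\begin{equation}\label{eq:annihilator}
\cZ_N\text{ is the annihilator of the ideal of }U\fg(R_N)
\text{ generated by }\fk_N.
\end{equation}
We indicate the weight by a further subscript.

\begin{prop}\label{prop:Main3}
Let $p\geq5$ be a prime.
\begin{enumerate}
\item The image of $\fk_p$ in $\fg(\Z[1/p])$ contains
$[\sigma_1,[\sigma_1,\sigma_3]]$.
\item For every power $N>1$ of $p$, the map $\fk_{pN,2}\to\fk_{N,2}$ is
surjective.
\end{enumerate}
\end{prop}

By (1), every element of $\cZ_p\cap\cA(\Z[1/p])$ annihilates the ideal
generated by
\[\sigma_1\sigma_1\sigma_3-2\sigma_1\sigma_3\sigma_1+\sigma_3\sigma_1\sigma_1.\]
This excludes the three periods in Theorem \ref{thm:Main1}.
The quotient by this ideal is spanned by the words not containing
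$\sigma_1\sigma_1\sigma_3$ as a factor.
Since this factor cannot overlap itself, those words have the generating
series $\bigl(1-t-\frac{t^3}{1-t^2}+t^5\bigr)^{-1}$, which is
\eqref{eq:Hilbert}.
Hence (1) implies Theorem \ref{thm:Main1}.
Similarly, $\fk_{N,1}=0$ (see (B) below), so (2) and
\eqref{eq:annihilator} imply Theorem \ref{thm:Main2}.

The proof of Proposition \ref{prop:Main3} takes three steps:
\begin{enumerate}
\item[(i)] Write down the relations of depth two, and show that such a
relation in weight $4$ produces an element of $\fk_p$ in weight $5$
(Proposition \ref{prop:commute}).
\item[(ii)] Construct a relation in weight $4$ which involves
$[\sigma_1,\sigma_3]$ (Proposition \ref{prop:weight4}).
\item[(iii)] Lift the relations in weight $2$ from level $N$ to level $pN$
(Proposition \ref{prop:lift}).
\end{enumerate}
The link between relations of depth two and modular symbols, and the parity
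argument in (i), are due to Goncharov \cite{G01}.
The jump from depth two to depth four is the phenomenon known at level one
from Ihara-Takao and Brown; see \cite{B21}.
What we exploit is that, at prime level, it already occurs in weight $4$,
where depth four is the largest possible.

\section{First step}
Throughout, $p\geq5$ is a prime and $N>1$ is a power of $p$.
Let $L_N$ be the free Lie algebra over $\Q$ on $x$ and $y_a$ $(a\in\Z/N)$.
The weight is the total degree, and the depth is the degree in the $y_a$.
We put
\[Y=\sum_a y_a,\qquad z=-x-Y.\]
For $\psi\in L_N$, let $\psi^{(a)}$ be its image under $x\mapsto x$,
$y_b\mapsto y_{a+b}$. Define a derivation $D_\psi$ and the Ihara bracket by
\[D_\psi(x)=0,\quad D_\psi(y_a)=[y_a,\psi^{(a)}],\qquad
\{\psi,\varphi\}=D_\psi\varphi-D_\varphi\psi+[\psi,\varphi].\]
This bracket is homogeneous for both weight and depth.

We use the following standard properties of the motivic fundamental
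groupoid of $\mathbb{G}_m\setminus\mu_N$ \cite[\S\S4--6]{DG05}.
\begin{enumerate}
\item[(A)] The action on paths from $0$ to $1$ is given by a homomorphism
of graded Lie algebras $\iota\colon\fg(R_N)\to(L_N,\{\ ,\ \})$,
whose kernel is $\fk_N$.
\item[(B)] For $\sigma$ of weight $n$, we have
\[\iota(\sigma)\equiv\sum_a g_\sigma(a)\ad_x^{n-1}y_a\]
modulo depth $\geq2$. Up to a sign depending only on $n$,
$g_\sigma(a)$ is the pairing of $\sigma$ with the motivic
$\mathit{Li}_n(e^{2\pi ia/N})$.
The map $\sigma\mapsto g_\sigma$ identifies the weight $n$ part of the
abelianization of $\fg(R_N)$ with the space of $g\colon\Z/N\to\Q$ such that
\begin{equation}\label{eq:distribution}
g(-a)=(-1)^{n-1}g(a),\qquad g(pa)=p^{n-1}\sum_{pt=0}g(a+t).
\end{equation}
For $n=1$, the second condition is imposed only when $pa\neq0$,
and one requires $g(0)=0$.
\item[(C)] Complex conjugation acts on $\fg(R_N)$, and acts trivially on
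the quotient $\fg(\Z[1/p])$. Under $\iota$ it corresponds to
$x\mapsto x$, $y_a\mapsto y_{-a}$.
\item[(D)] Let $\theta$ be the involution $x\mapsto z$, $y_a\mapsto y_{-a}$
of $L_N$. Every $\psi$ in the image of $\iota$ satisfies
\[D_\psi(z)=[z,\psi-\theta\psi].\]
\end{enumerate}
In (D), $z$ is the local monodromy at $\infty$. By functoriality under
$t\mapsto1/t$, the action on paths from $\infty$ to $1$ is given by
$\theta\psi$, so the action on paths from $0$ to $\infty$ is given by
$\psi-\theta\psi$.

To compute in depth two, we represent an expression
\[\sum c_{ij}(a,b)\,(\ad_x^iy_a)(\ad_x^jy_b)\]
in the enveloping algebra of $L_N$ by the function
$\sum_{i,j}c_{ij}(a,b)u^iv^j$ of $(a,u;b,v)$.
To a pair of elements $\sigma,\sigma'$ of weights $n,n'$ we attach
\[f(a,u;b,v)=g_\sigma(a)g_{\sigma'}(b)u^{n-1}v^{n'-1}
-g_{\sigma'}(a)g_\sigma(b)u^{n'-1}v^{n-1}.\]

\begin{lem}\label{lem:depth2}
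The element $\iota[\sigma,\sigma']$ has depth $\geq2$, and its part of
depth two is represented by
\begin{equation}\label{eq:depth2}
f(a,u;b,v)+f(b-a,v;a,u+v)+f(b,u+v;a-b,u).
\end{equation}
\end{lem}
\begin{proof}
Only the parts $\psi,\varphi$ of depth one of
$\iota(\sigma),\iota(\sigma')$ contribute.
Put $g(a,u)=g_\sigma(a)u^{n-1}$ and $h(a,u)=g_{\sigma'}(a)u^{n'-1}$.
Then $[\psi,\varphi]$ is represented by $f$.
Since $\ad_x$ acts in depth two as multiplication by $u+v$,
the element $D_\psi\varphi$ is represented by
\[h(a,u+v)g(b-a,v)-h(b,u+v)g(a-b,u).\]
Subtracting the same expression with $g$ and $h$ exchanged gives
the last two terms of \eqref{eq:depth2}.
\end{proof}

Now let $N=p$. By (B), there is a unique $\tau\in\fg(R_p)_1$ with
$g_\tau(a)=1$ for all $a\neq0$, that is,
\[\iota(\tau)=Y-y_0.\]
Up to sign, $\tau$ is the valuation at the prime above $p$.
Its image in $\fg(\Z[1/p])$ is therefore $\pm(p-1)\sigma_1$.

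\begin{prop}\label{prop:commute}
Suppose that $\Psi\in\fg(R_p)_4$ is fixed by complex conjugation and that
$\iota(\Psi)$ has depth $\geq3$. Then $[\tau,\Psi]\in\fk_p$.
\end{prop}
\begin{proof}
Write $\psi=\iota(\Psi)=\psi_3+\psi_4$, with $\psi_d$ of depth $d$.
By (C), both terms are invariant under $y_a\mapsto y_{-a}$.
As $\psi_3$ is linear in $x$, we get
$\psi-\theta\psi\equiv2\psi_3$ modulo depth $4$.
The element $D_\psi(z)=-D_\psi(Y)$ has depth $\geq4$.
Hence the part of depth three in (D) reads $[x,\psi_3]=0$,
which forces $\psi_3=0$.

Thus $\psi$ does not involve $x$. Consequently $\theta\psi=\psi$,
and (D) gives $D_\psi(Y)=0$.
Since $D_Y(y_a)=[y_a,Y]$ for all $a$, we also have $D_Y\psi=[\psi,Y]$.
Therefore
\[\{Y,\psi\}=[\psi,Y]-D_\psi(Y)+[Y,\psi]=0.\]
Finally, $D_{y_0}=0$ and $D_\psi(y_0)=[y_0,\psi]$ give $\{y_0,\psi\}=0$.
Hence $\iota[\tau,\Psi]=0$.
\end{proof}

\section{Second step}
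In this section we produce an element $\Psi$ as in
Proposition \ref{prop:commute} with nonzero image in $\fg(\Z[1/p])$.
For a function $A$ on $\F_p$, put
\[\Delta A(t)=A(t+1)+A(t-1)-2A(t).\]
Let $\delta_s$ be the indicator function of $s\in\F_p$, and let
\[m=\delta_2+\delta_{-2}+\delta_{1/2}+\delta_{-1/2}-2\delta_1-2\delta_{-1}.\]
This function is even, has sum zero, and satisfies
\begin{equation}\label{eq:m}
m(0)=0,\qquad m(1/t)=m(t)\quad(t\neq0).
\end{equation}

\begin{lem}\label{lem:Laplace}
There is an even function $A\colon\F_p\to\Q$ such that
\[\Delta A=m,\qquad A(0)=p^2\sum_tA(t),\qquad A(0)\neq0.\]
\end{lem}
\begin{proof}
The kernel of $\Delta$ consists of the constants, and its image consists of
the functions with sum zero. Hence $\Delta A=m$ has a solution, unique up
to a constant. It is even, because $A(-t)$ is a solution with the same
value at $0$.
Adding $c$ to $A$ changes $A(0)-p^2\sum_tA(t)$ by $(1-p^3)c$,
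so the second condition can be met.

Put $G(t)=t(p-t)$ for $0\leq t<p$. Then $\Delta G=2p\delta_0-2$, and
\begin{align*}
2(p-p^{-2})A(0)&=\sum_tA(t)\Delta G(t)=\sum_tm(t)G(t)\\
&=4(p-2)+\frac{p^2-1}{2}-4(p-1)=\frac{p^2-9}{2}.
\end{align*}
This is nonzero since $p\geq5$.
\end{proof}

For $a,b\in\F_p$, we define
\begin{align}
\alpha(a,b)&=\begin{cases}A(a/b)&(b\neq0),\\0&(b=0),\end{cases}\notag\\
\beta(a,b)&=\alpha(a+b,b)-\alpha(a+b,a)+\alpha(b,a)-\alpha(a,b).
\label{eq:beta}
\end{align}
Note that $\alpha$ is even in each variable.

\begin{lem}\label{lem:relation}
The function $\beta$ is antisymmetric and odd in each variable.
Moreover, the expression \eqref{eq:depth2} vanishes for
\begin{equation}\label{eq:f4}
f(a,u;b,v)=\alpha(a,b)u^2+\beta(a,b)uv-\alpha(b,a)v^2.
\end{equation}
\end{lem}
\begin{proof}
The antisymmetry is clear. We have
$\beta(a,b)+\beta(a,-b)=\lambda(a,b)-\lambda(b,a)$, where
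\[\lambda(a,b)=\alpha(a+b,b)+\alpha(a-b,b)-2\alpha(a,b).\]
Here $\lambda(a,b)=m(a/b)$ for $b\neq0$, and $\lambda(a,0)=0$.
By \eqref{eq:m}, $\lambda$ is symmetric. Hence $\beta$ is odd in each
variable.

Put $c=a-b$. The coefficients of $u^2$, $v^2$ and $uv$ in
\eqref{eq:depth2} are, respectively,
\begin{align*}
&\beta(b,c)+\alpha(a,b)-\alpha(a,c)+\alpha(b,c)-\alpha(c,b),\\
&\beta(-c,a)-\alpha(b,a)+\alpha(c,a)-\alpha(a,c)+\alpha(b,c),\\
&\beta(a,b)+\beta(-c,a)+\beta(b,c)-2\alpha(a,c)+2\alpha(b,c).
\end{align*}
On the other hand, \eqref{eq:beta} gives
\begin{align*}
\beta(b,c)&=\alpha(a,c)-\alpha(a,b)+\alpha(c,b)-\alpha(b,c),\\
\beta(-c,a)&=\alpha(b,a)-\alpha(b,c)+\alpha(a,c)-\alpha(c,a),\\
\beta(a,b)=-\beta(a,-b)&=-\alpha(c,b)+\alpha(c,a)-\alpha(b,a)+\alpha(a,b).
\end{align*}
Substituting these values, we see that all three coefficients vanish.
\end{proof}

\begin{prop}\label{prop:weight4}
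There exists $\Psi\in\fg(R_p)_4$, fixed by complex conjugation, such that
$\iota(\Psi)$ has depth $\geq3$ and the image of $\Psi$ in $\fg(\Z[1/p])$
is a nonzero multiple of $[\sigma_1,\sigma_3]$.
\end{prop}
\begin{proof}
For $b\in\F_p^\times/\{\pm1\}$, choose $s_b\in\fg(R_p)_3$ and
$t_b\in\fg(R_p)_1$ with
\[g_{s_b}(a)=A(a/b),\qquad g_{t_b}=\delta_b+\delta_{-b}.\]
They exist by (B) and Lemma \ref{lem:Laplace}.
Every odd function on $\F_p$ satisfies \eqref{eq:distribution} with $n=2$.
So, by Lemma \ref{lem:relation}, there are $r_i,r_i'\in\fg(R_p)_2$ with
\[\beta(a,b)=\sum_i\bigl(g_{r_i}(a)g_{r_i'}(b)-g_{r_i'}(a)g_{r_i}(b)\bigr).\]
Put
\[\Psi=\sum_b[s_b,t_b]+\sum_i[r_i,r_i'].\]
The functions attached to these brackets add up to \eqref{eq:f4}.
By Lemmas \ref{lem:depth2} and \ref{lem:relation},
$\iota(\Psi)$ has depth $\geq3$.

The parts of $\fg(\Z[1/p])$ of weights $1$, $2$ and $3$ are
$\Q\sigma_1$, $0$ and $\Q\sigma_3$.
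Since $\zeta(3)=\mathit{Li}_3(1)$ and
$p=\prod_{a\neq0}(1-e^{2\pi ia/p})$, the images of $s_b$ and $t_b$ are
$\pm A(0)\sigma_3$ and $\pm2\sigma_1$, with signs independent of $b$.
Hence the image of $\Psi$ is $\pm(p-1)A(0)[\sigma_1,\sigma_3]\neq0$.
By (C), averaging $\Psi$ with its complex conjugate preserves both this
image and the condition on the depth.
\end{proof}

For this $\Psi$, the element $[\tau,\Psi]$ lies in $\fk_p$ by
Proposition \ref{prop:commute}, and it maps to a nonzero multiple of
$[\sigma_1,[\sigma_1,\sigma_3]]$.
This proves Proposition \ref{prop:Main3} (1).

\section{Third step}
By (B), the space $\fk_{N,2}$ is contained in
$[\fg(R_N)_1,\fg(R_N)_1]\cong\bigwedge^2\fg(R_N)_1$.
Lemma \ref{lem:depth2} then identifies it with the space $P_N$ of functions
$f\colon(\Z/N)^2\to\Q$ which are antisymmetric, even in each variable,
and satisfy $f(a,0)=0$ and
\begin{align}
f(a,pb)&=\sum_{pt=0}f(a,b+t)&&(pb\neq0),\label{eq:trace}\\
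f(a,b)+f(b,c)+f(c,a)&=0&&(a+b+c=0).\label{eq:three}
\end{align}
Put $M=pN$. If we identify $\Z/N$ with the subgroup $C=p\Z/M\Z$ of $\Z/M$
by $a\mapsto pa$, the map $\fk_{M,2}\to\fk_{N,2}$ becomes the restriction
to $C\times C$.

We begin with a transitivity statement.
Let $U=(\Z/M)^\times$, let $H\subset U$ be the group of elements congruent
to $1$ modulo $N$, and put
\[\cT=\{(a,b)\in U\times U\mid a+b\in U\}.\]
The maps $\rho(a,b)=(b,-a-b)$ and $S(a,b)=(-b,a)$ have finite order and
generate $\mathrm{SL}_2(\Z)$.
By a \emph{move} at $v\in\cT$ we mean one of $v\mapsto\rho v$,
$v\mapsto-v$ and $v\mapsto Sv$, the last being allowed only if $Sv\in\cT$.
Membership in $\cT$, and hence the set of allowed moves, depends only on
$v$ modulo $p$.

\begin{lem}\label{lem:transitive}
If a function $w$ on $\cT$ is invariant under all moves and under
multiplication by $H$, then $w(v)$ depends only on $v$ modulo $N$.
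\end{lem}
\begin{proof}
Fix $v\in\cT$ and lift it to $\Z^2$.
We first find a sequence of moves starting at $v$ whose composite
$\gamma\in\mathrm{SL}_2(\Z)$ satisfies
\begin{equation}\label{eq:gamma}
\gamma v\equiv v\pmod p,\qquad\det(v,\gamma v)\not\equiv0\pmod{p^2}.
\end{equation}
Let $\Omega$ be the set of primitive vectors in $(\Z/p^2)^2$, taken up to
scalars congruent to $1$ modulo $p$.
The group $\mathrm{SL}_2(\Z)$ acts transitively on $\Omega$.
So some word in $\rho$ and $S$ leads from $v$ to a vector $v'$ with
$v'\equiv v\pmod p$ and $\det(v,v')\not\equiv0\pmod{p^2}$.
This path in $\Omega$ may make excursions outside $\cT$.
Each of them begins with a step $S$ to a vector $(a,b)$ with $p\mid a+b$,
and ends with a step $S$ from a vector of the same kind.

For a vector $(a,b)$ outside $\cT$, exactly one entry $d$ of the triple
$(a,b,-a-b)$ is divisible by $p$.
Let $e$ be the entry following $d$ in the cyclic order, and consider
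\[\pm(d\bmod p^2,\ e\bmod p).\]
This is well defined on $\Omega$ and is unchanged by $\rho$.
It is also unchanged by $S$ when $p\mid a$ or $p\mid b$:
before and after the step, it equals $\pm(a,b)$ in the first case and
$\pm(b,-a)$ in the second.
Hence it is constant during an excursion.
If $p\mid a+b$, it determines the class of $(a,b)$ in $\Omega$ up to sign.
As $S^2=-1$, every excursion returns to its starting point in $\Omega$,
up to sign.
Replacing the excursions by $\pm1$, we obtain a sequence of moves
satisfying \eqref{eq:gamma}.

Write $\gamma=1+X$ and $Xv=pu$, so that $\det(v,u)$ is prime to $p$.
Modulo $p$, the matrix $X$ has square zero and its image lies in the line
spanned by $v$. For $q=N/p$, we have
\[\gamma^qv=v+p\sum_{i\geq1}\binom qiX^{i-1}u
\equiv v+N\Bigl(u+\frac{q-1}{2}Xu\Bigr)\pmod M.\]
Indeed, $\operatorname{ord}_p\binom qi\geq
\operatorname{ord}_pq-\operatorname{ord}_pi$, the matrix $X^{i-1}$ is
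divisible by $p^{\lfloor(i-1)/2\rfloor}$, and
$\lfloor(i-1)/2\rfloor>\operatorname{ord}_pi$ for $i\geq3$ because $p\geq5$.

It follows that the vectors $v_j=\gamma^{qj}v=(a_j,b_j)$ are all congruent
to $v$ modulo $N$, and that $\det(v_j,v_{j+1})=\det(v_0,v_1)$ generates
$N\Z/M\Z$. Since
\[\frac{a_j}{b_j}-\frac{a_{j+1}}{b_{j+1}}\equiv
\frac{\det(v_0,v_1)}{b_0^2}\pmod M,\]
the ratios $a_j/b_j$ run through all classes modulo $M$ congruent to
$a_0/b_0$ modulo $N$.
Thus every vector congruent to $v$ modulo $N$ lies in $Hv_j$ for some $j$.
Each $v_j$ is reached from $v$ by moves, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:lift}
Every $f\in P_N$, regarded as a function on $C\times C$, extends to an
element $F\in P_M$.
\end{prop}
\begin{proof}
Let $T=N\Z/M\Z\subset C$ be the kernel of multiplication by $p$.
We put $F=f$ on $C\times C$, and
\[F(a,c)=-F(c,a)=\frac1pf(pa,c)\qquad(a\in U,\ c\in C).\]
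Then every instance of \eqref{eq:trace} or \eqref{eq:three} which involves
no value of $F$ on $U\times U$ is satisfied.
It remains to define $F$ on $U\times U$, antisymmetric and even in each
variable, so that
\begin{equation}\label{eq:unit trace}
\sum_{t\in T}F(a,b+t)=\frac1pf(pa,pb)\qquad(a,b\in U)
\end{equation}
and so that \eqref{eq:three} holds for the triples containing two or three
units.

Call $(a,b)\in U\times U$ \emph{special} if $a\equiv\pm b\pmod p$, and
\emph{generic} otherwise.
On special pairs, the triples with exactly two units dictate the definition
\[F(a,b)=F(a,-b)=\frac1p\bigl(f(pa,a+b)-f(pb,a+b)\bigr)\qquad(a+b\in C).\]
It has the required symmetries, and it is $H$-invariant because $H$ acts
trivially on $C$. It also satisfies \eqref{eq:unit trace}.
In fact, if $a+b\notin T$, then \eqref{eq:trace} and \eqref{eq:three} for
$f$ give
\[\sum_{t\in T}F(a,b+t)=\frac1p\bigl(f(pa,pa+pb)-f(pb,pa+pb)\bigr)
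=\frac1pf(pa,pb).\]
If $a+b\in T$, then $pa=-pb$ and both sides are zero.

Define $E_0$ on $U\times U$ by $E_0(a,b)=F(a,b)-p^{-2}f(pa,pb)$ on special
pairs and $E_0=0$ on generic pairs.
By \eqref{eq:unit trace}, it has sum zero on each coset of $T\times T$.
Let $V_1$ be the space of $\Q$-valued functions on $U\times U$ which are
supported on generic pairs, antisymmetric, even in each variable, and
$H$-invariant.
Let $V_2$ be the space of antisymmetric functions $\cT\to\Q$ invariant under
$\rho$, $-1$ and $H$.
For $E\in V_1+\Q E_0$, the function
\[\partial E(a,b)=E(a,b)+E(b,-a-b)+E(-a-b,a)\]
belongs to $V_2$, and we have
\begin{equation}\label{eq:adjoint}
\sum_{v\in\cT}w(v)\,\partial E(v)=3\sum_{v\in\cT}w(v)E(v)\qquad(w\in V_2).
\end{equation}

We claim that $\partial E_0\in\partial V_1$.
Let $w\in V_2$ be orthogonal to $\partial V_1$.
The function $E$ equal to $w(a,b)+w(a,-b)$ on generic pairs, and to zero
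elsewhere, lies in $V_1$.
By \eqref{eq:adjoint}, we get $0=\sum wE=\frac12\sum E^2$. Hence
\[w(a,b)=-w(a,-b)=w(-b,a)\]
on generic pairs, which are precisely the $v\in\cT$ with $Sv\in\cT$.
Thus $w$ is invariant under all moves.
By Lemma \ref{lem:transitive}, it is constant on the cosets of $T\times T$.
So $w$ is orthogonal to $\partial E_0$ by \eqref{eq:adjoint}, and the claim
is proved.

Choose $E_1\in V_1$ with $\partial(E_0+E_1)=0$.
Averaging over the cosets of $T\times T$ preserves $V_1$, commutes with
$\partial$, and kills $E_0$.
Subtracting from $E_1$ its average, we may assume that $E_1$ has sum zero on
each coset.
Since $H$ acts transitively on $a+T$ and preserves $b+T$, the sum
$\sum_{t\in T}E_1(a,b+t)$ depends only on the coset of $(a,b)$,
and so it vanishes. Therefore
\[F(a,b)=p^{-2}f(pa,pb)+E_0(a,b)+E_1(a,b)\qquad(a,b\in U)\]
agrees with the previous definition on special pairs and satisfies
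\eqref{eq:unit trace}.
It satisfies \eqref{eq:three} for triples of units, because both
$f(pa,pb)$ and $E_0+E_1$ do.
\end{proof}

This establishes Proposition \ref{prop:Main3} (2), and with it
Theorem \ref{thm:Main2}.

\begin{proof}[Proof of Corollary \ref{cor:Main2}]
By Theorem \ref{thm:Main2} and \eqref{eq:annihilator}, the codimension in
question is at least $\dim P_N$ for every $N=p^k$.
The space $\fg(R_N)_1$ has dimension $n=N(p-1)/(2p)$.
The relation \eqref{eq:three} is automatic when an entry is zero or two
entries are equal.
The group $\mathfrak{S}_3\times\{\pm1\}$ acts freely on the remaining
triples, and each orbit gives a single equation. Hence
\[\dim P_N\geq\binom n2-\frac{N^2}{12},\]
which tends to infinity with $k$ if $p\geq7$.

For any $p\geq5$ and $\sigma\in\fg(R_p)_1$, the function attached to
$[\tau,\sigma]$ equals $g_\sigma(b)-g_\sigma(a)$ for $a,b\neq0$.
It satisfies \eqref{eq:three}, so $[\tau,\sigma]\in\fk_{p,2}$.
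Choose $\sigma$ pairing nontrivially with $\log\varepsilon$.
Since $\tau$ pairs trivially with $\log\varepsilon$ and nontrivially with
$\log p$, an element with reduced coproduct $\log p\otimes\log\varepsilon$
does not annihilate $[\tau,\sigma]$.
It therefore lies outside $\cZ_p$, and by Theorem \ref{thm:Main2} outside
every $\cZ_{p^k}$.
In particular $P_p\neq0$, so the codimension is positive also for $p=5$.
\end{proof}

\end{document}
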